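\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lr}{\Lambda_{\mathrm{r}}}
\newcommand{\Lur}{\Lambda_{\mathrm{ur}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Amenability and Fractal Models of Schottky Groups]{A Direct Proof of the Amenability Criterion for Fractal Models of Schottky Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a symmetric linear graph directed Markov system associated to the free group $\F_d$, $d\ge2$. A theorem of Jaerisch says that a normal subgroup $N$ has full exponent of convergence, or equivalently a radial limit set of full Hausdorff dimension, precisely when $\F_d/N$ is amenable. We derive this directly from the definition of an invariant mean. The proof uses no spectral theory, F{\o}lner sets, thermodynamic formalism or Patterson--Sullivan measures. We also obtain the strict lower bound by half the dimension from a short counting argument.
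\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

In this paper we give an elementary proof of the main results of Jaerisch \cite{Jae14} on linear models of Schottky groups. Let $\F_d$ be the free group of rank $d\ge2$, and let $I$ consist of its $d$ generators and their inverses. A linear graph directed Markov system (GDMS) $\Phi$ associated to $\F_d$ assigns a contraction ratio $c(a)\in(0,1)$ to each $a\in I$ (see Section \ref{sub:gdms}). It is \emph{symmetric} if $c(a)=c(a^{-1})$ for all $a\in I$. For a reduced word $w=a_1\cdots a_n$ put $c(w):=c(a_1)\cdots c(a_n)$, with $c(\id):=1$. The \emph{Poincar\'e series} and the \emph{exponent of convergence} of a subgroup $H$ are
\[
P(H,\Phi,s):=\sum_{h\in H}c(h)^s\quad\text{and}\quad\delta(H,\Phi):=\inf\{s\ge0:P(H,\Phi,s)<\infty\}.
\]
The four statements below are those of \cite{Jae14}. The first is the main theorem.

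\begin{thm}\label{thm:main}
If $\Phi$ is a symmetric linear GDMS associated to $\F_d$ and $N$ is a normal subgroup of $\F_d$, then
\[
\delta(N,\Phi)=\delta(\F_d,\Phi)\iff\F_d/N\text{ is amenable}.
\]
\end{thm}

The second limits how far the exponent can drop.

\begin{thm}\label{thm:half}
If, in addition, $N\ne\{\id\}$, then $\delta(N,\Phi)>\delta(\F_d,\Phi)/2$.
\end{thm}

The link with the radial and uniformly radial limit sets (Definition \ref{def:limit}) needs no symmetry.

\begin{prop}\label{prop:dim}
If $\Phi$ is a linear GDMS associated to $\F_d$ and $N$ is a normal subgroup of $\F_d$, then $\dim_H\Lur(N,\Phi)=\dim_H\Lr(N,\Phi)=\delta(N,\Phi)$.
\end{prop}

Substituting this into the two theorems gives their geometric form.

\begin{cor}
In the setting of Theorem \ref{thm:main}, the sets $\Lr(N,\Phi)$ and $\Lr(\F_d,\Phi)$ have the same Hausdorff dimension if and only if $\F_d/N$ is amenable. If $N\neq\{\id\}$, then $\dim_H\Lr(N,\Phi)>\frac12\dim_H\Lr(\F_d,\Phi)$.
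\end{cor}

We next review the earlier proofs. For constant $c$, Theorem \ref{thm:main} is the cogrowth criterion of Grigorchuk \cite{Gri80} and Cohen \cite{Coh82}. Short proofs of this case, such as those of Szwarc \cite{Szw89} and Northshield \cite{Nor92}, relate cogrowth to the spectrum of the simple random walk, so that Kesten's theorem \cite{Kes59} applies. For general $c$, the proof in \cite{Jae14} develops a Perron--Frobenius theory for group extensions and then uses a theorem of Ortner and Woess \cite{OW07}. Jaerisch and Matsuzaki \cite{JM20} gave a second proof, which combines Kesten's theorem with a weighted cogrowth formula obtained from Patterson--Sullivan theory. Criteria in much wider settings are due to Stadlbauer \cite{Sta13}, to Coulon, Dal'Bo and Sambusetti \cite{CDS18}, and to Coulon, Dougall, Schapira and Tapie \cite{CDST18}.

Each of these proofs has two stages. The exponent of convergence is first related to an operator or a representation built from $\ell^2(\F_d/N)$. A characterization of amenability by spectra or almost invariant vectors is then quoted or reproved. The proof given here omits both stages, and the only result it quotes for Theorem \ref{thm:main} is the Hahn--Banach theorem. It does depend on the linearity of $\Phi$, and we make no claim about the wider settings.

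The method is to attach a number $q(e)\in[0,1]$ to each oriented edge $e$ of the Cayley graph of $\F_d/N$, with sum at most one over the edges leaving any vertex. For an edge $e$ with label $a$ and reverse $\bar e$, we compare
\begin{equation}\label{eq:idea}
q(e)\,q(\bar e)\quad\text{with}\quad c(a)^{2s}\,(1-q(e))(1-q(\bar e)).
\end{equation}
If $P(N,\Phi,s)$ converges, the distribution of the first step of a random non-backtracking path to the identity makes the two sides equal. Averaging with an invariant mean then gives $s\ge\delta(\F_d,\Phi)$. If there is no invariant mean, the Hahn--Banach theorem yields a $q$ for which the left side is uniformly larger at $s=\delta(\F_d,\Phi)$. We use this $q$ to drive a non-backtracking walk, and pairing each closed path with its reverse gives $\delta(N,\Phi)<\delta(\F_d,\Phi)$.

Several ingredients have precedents. Using an invariant mean to compare exponents of convergence is an idea of Roblin \cite{Rob05}. Lemma \ref{lem:flow} is Dixmier's criterion \cite{Dix50}, written in terms of flows as in Block and Weinberger \cite{BW92}. The comparison \eqref{eq:idea} is a non-backtracking analogue of the normal labellings that Lu and Man \cite{LM16} use for adjacency spectra. The recursion \eqref{eq:first} is familiar from Ihara-type identities (see e.g.\ \cite{Ana17}), and equation \eqref{eq:delta} appears in \cite{JM20}. For Theorem \ref{thm:half} we count products of conjugates, a strategy used by Arzhantseva and Cashen \cite{AC20}; here two conjugates and a first moment bound suffice. Proposition \ref{prop:dim} is proved by extracting a self-similar subset, in the spirit of Bishop and Jones \cite{BJ97}.

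Section \ref{sec:prelim} contains the definitions and the Hahn--Banach argument, Section \ref{sec:walk} introduces the walk, and Section \ref{sec:proofs} proves the results above. The proof of Theorem \ref{thm:main} does not use Section \ref{sub:gdms}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Paths}

We identify elements of $\F_d$ with reduced words over $I$ and write $|w|$ for the length of $w$. The prefixes of $w$ include $\id$ and $w$. Put $c_{\min}:=\min_Ic$ and $c_{\max}:=\max_Ic$. Cancellation only removes factors smaller than one, so $c(uw)\ge c(u)c(w)$ for all $u,w\in\F_d$. In particular,
\begin{equation}\label{eq:coset}
\max\{c(\gamma h),c(h\gamma)\}\le c(h)/c(\gamma^{-1})\quad\text{for all }\gamma,h\in\F_d.
\end{equation}

Throughout, $N$ is a normal subgroup of $\F_d$, and
\[
S_n(s):=\sum_{h\in N,\,|h|=n}c(h)^s.
\]
Let $G:=\F_d/N$, with identity $o$. The group $\F_d$ acts on $G$ by right multiplication, written $(g,w)\mapsto gw$. An \emph{edge} is a pair $e=(g,a)\in G\times I$, and its \emph{reverse} is $\bar e:=(ga,a^{-1})$. The \emph{path} of a reduced word $a_1\cdots a_n$ is the sequence of edges $e_i:=(oa_1\cdots a_{i-1},a_i)$, $1\le i\le n$. If $h\in N$ has path $e_1,\dots,e_n$, then this path ends at $o$, and so $h^{-1}$ has path $\bar e_n,\dots,\bar e_1$.

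\subsection{Graph Directed Markov Systems}\label{sub:gdms}

A \emph{linear GDMS associated to $\F_d$} consists of non-empty compact sets $X_a\subset\R^D$, $a\in I$, each the closure of its interior, and of similarities $\phi_{(a,b)}:X_b\to X_a$ of ratio $c(a)$, for $b\ne a^{-1}$. It is required to satisfy the \emph{open set condition}: the sets $\phi_{(a,b)}(\Int X_b)$ are pairwise disjoint. The further conditions imposed on the sets $X_a$ in \cite{Jae14} will not be needed.

For a reduced word $w=a_1\cdots a_n$ with $n\ge2$, put
\[
\phi_w:=\phi_{(a_1,a_2)}\circ\dots\circ\phi_{(a_{n-1},a_n)}\quad\text{and}\quad X_w:=\phi_w(X_{a_n}).
\]
The ratio of $\phi_w$ is $c(w)/c(a_n)$, so $\diam X_w\le Cc(w)$ for a constant $C$. As $w$ runs through the prefixes of an infinite reduced word $\omega$, the sets $X_w$ decrease to a single point $\pi(\omega)$.

\begin{defn}\label{def:limit}
The \emph{radial limit set} $\Lr(N,\Phi)$ consists of the points $\pi(\omega)$ for which some coset $N\gamma$ contains infinitely many prefixes of $\omega$. The \emph{uniformly radial limit set} $\Lur(N,\Phi)$ consists of the points $\pi(\omega)$ for which finitely many cosets contain all prefixes of $\omega$.
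\end{defn}

Clearly $\Lur(N,\Phi)\subset\Lr(N,\Phi)$. We use the convention $\dim_H\varnothing=0$. The following classical result \cite[Section 5.3]{Hut81} is needed only for Proposition \ref{prop:dim}.

\begin{thm}[Moran, Hutchinson]\label{thm:moran}
Let $\psi_1,\dots,\psi_m$ be contracting similarities of $\R^D$ with ratios $r_1,\dots,r_m$. Suppose that they map some non-empty bounded open set onto pairwise disjoint subsets of itself. Then the Hausdorff dimension of their attractor is the solution $\sigma$ of $\sum_ir_i^\sigma=1$.
\end{thm}

\subsection{Amenability}

A \emph{mean} on $G$ is a linear functional $M$ on the real space $\ell^\infty(G)$ with $M(f)\le\sup f$ for all $f$. Equivalently, $M$ is positive and $M(1)=1$. The group $G$ is \emph{amenable} if it has an \emph{invariant} mean, that is, one with $M(f(\,\cdot\,a))=M(f)$ for all $f$ and all $a\in I$. By integration and the substitution $g\mapsto g^{-1}$, this agrees with the definition by left invariant finitely additive probability measures.

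Call $\theta:G\times I\to\R$ a \emph{flow} if $\theta(\bar e)=-\theta(e)$ for every edge $e$.

\begin{lem}\label{lem:flow}
If $G$ is not amenable, then there is a bounded flow $\theta$ with $\sum_{a\in I}\theta(g,a)\le-2d$ for all $g\in G$.
\end{lem}

\begin{proof}
The functions $g\mapsto\sum_a\theta(g,a)$, with $\theta$ a bounded flow, form a subspace $\mathcal D$ of $\ell^\infty(G)$. It contains $f(\,\cdot\,b)-f$ for all $f\in\ell^\infty(G)$ and $b\in I$: take $\theta(g,b):=f(gb)$, $\theta(g,b^{-1}):=-f(g)$, and $\theta:=0$ on all other edges. Suppose that $\sup u\ge0$ for all $u\in\mathcal D$. By the Hahn--Banach theorem, the zero functional on $\mathcal D$ then extends to a linear functional on $\ell^\infty(G)$ dominated by the sublinear functional $\sup$. This extension is an invariant mean, a contradiction. Hence $\sup u<0$ for some $u\in\mathcal D$, and it remains to rescale.
\end{proof}

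\section{Non-backtracking Walks with Variable Weights}\label{sec:walk}

In this section $q$ is a function satisfying
\begin{equation}\label{eq:q}
q:G\times I\to(0,1/2]\quad\text{and}\quad\sum_{a\in I}q(g,a)\le1\ \text{ for all }g\in G.
\end{equation}
For a reduced word $w\ne\id$ with path $e_1,\dots,e_n$, define
\[
Q(w):=\prod_{i=1}^n\frac{q(e_i)}{1-q(\bar e_i)}\quad\text{and}\quad\mu(w):=Q(w)\,(1-q(\bar e_n)),
\]
and put $Q(\id):=\mu(\id):=1$. Then $\mu\le Q\le2\mu$. One may think of $\mu(w)$ as the probability that a non-backtracking walk, which may be killed, begins with $w$.

\begin{lem}\label{lem:walk}
For every $n\ge0$ we have $\sum_{|w|=n}Q(w)\le2$.
\end{lem}

\begin{proof}
If $wa$ is reduced, then $\mu(wa)=Q(w)\,q(ow,a)$. For $w\neq\id$, the word $wa$ is reduced exactly when $(ow,a)\ne\bar e_n$. So \eqref{eq:q} gives, for every $w\in\F_d$,
\begin{equation}\label{eq:mass}
\sum_{a:\,wa\text{ reduced}}\mu(wa)\le\mu(w).
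\end{equation}
By induction $\sum_{|w|=n}\mu(w)\le1$, and the lemma follows from $Q\le2\mu$.
\end{proof}

Now let $\Phi$ be symmetric, and put $p_s(a):=c(a)^s/(1+c(a)^s)$. As $s$ runs through $[0,\infty)$, the sum $\sum_ap_s(a)$ decreases strictly and continuously from $d$ towards $0$. We define $\delta>0$ by
\begin{equation}\label{eq:delta}
\sum_{a\in I}p_\delta(a)=1.
\end{equation}

\begin{cor}\label{cor:delta}
We have $\delta(\F_d,\Phi)=\delta$.
\end{cor}

\begin{proof}
Take $q(g,a):=p_\delta(a)$. Then $Q(w)=c(w)^\delta$ by symmetry, and \eqref{eq:mass} is an equality by \eqref{eq:delta}. Hence $1\le\sum_{|w|=n}c(w)^\delta\le2$ for all $n$. Since $c(w)\le c_{\max}^{|w|}$, the series $P(\F_d,\Phi,s)$ diverges for $s=\delta$ and converges for $s>\delta$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Suppose that $G$ has an invariant mean $M$.} Let $s>0$ satisfy $P(N,\Phi,s)<\infty$. Since $\delta(N,\Phi)\le\delta(\F_d,\Phi)=\delta$, it suffices to show that $s\ge\delta$. For $g\in G$ put
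\[
Z(g):=\sum_{w\in\F_d:\,gw=o}c(w)^s.
\]
The sum runs over a coset of $N$, so $0<Z(g)<\infty$ by \eqref{eq:coset}. Let $q(g,a)\in[0,1]$ be the proportion of $Z(g)$ contributed by the words that begin with $a$. Then $\sum_aq(g,a)\le1$.

Fix an edge $e=(g,a)$ and write $x:=c(a)^s=c(a^{-1})^s$. Deleting the first letter maps the words in $Z(g)$ that begin with $a$ bijectively onto the words in $Z(ga)$ that do not begin with $a^{-1}$. Therefore
\begin{equation}\label{eq:first}
Z(g)\,q(e)=x\,Z(ga)\,(1-q(\bar e)).
\end{equation}
Multiplying by the same identity for $\bar e$ and cancelling $Z(g)Z(ga)$, we obtain
\[
q(e)\,q(\bar e)=x^2(1-q(e))(1-q(\bar e)).
\]
Write $q(e)=m+\eta$ and $q(\bar e)=m-\eta$. The identity becomes $m^2-x^2(1-m)^2=(1-x^2)\eta^2$. The right side is non-negative, so $m\ge x(1-m)$, which means that $m\ge x/(1+x)$. We have shown that
\[
q(g,a)+q(ga,a^{-1})\ge2p_s(a)\quad\text{for all }g\in G,\ a\in I.
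\]
Apply $M$ in the variable $g$, use its invariance, and sum over $a$:
\[
2\sum_{a}p_s(a)\le\sum_a\Big(M\big(q(\cdot,a)\big)+M\big(q(\cdot,a^{-1})\big)\Big)=2M\Big(\sum_aq(\cdot,a)\Big)\le2.
\]
By \eqref{eq:delta}, this gives $s\ge\delta$.

\emph{Suppose that $G$ is not amenable.} Take $\theta$ from Lemma \ref{lem:flow}, and now put
\[
q(g,a):=p_\delta(a)+t\,(1+\theta(g,a)).
\]
Since $\theta$ is bounded, $0<p_\delta(a)<1/2$ and $\sum_a(1+\theta(g,a))\le0$, condition \eqref{eq:q} holds for all small $t>0$. Let $L(y):=\log\frac{y}{1-y}$, so that $L(p_\delta(a))=\delta\log c(a)$ and $L'\ge4$. For $e=(g,a)$ we have $\theta(e)+\theta(\bar e)=0$ and $p_\delta(a^{-1})=p_\delta(a)$. Hence Taylor's formula gives
\[
L(q(e))+L(q(\bar e))=2\delta\log c(a)+2tL'(p_\delta(a))+O(t^2).
\]
The error is uniform in $e$, because $\theta$ is bounded and $I$ is finite. Fix $t>0$ so small that \eqref{eq:q} holds and the right side is at least $2\delta\log c(a)+2t$ for every edge.

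Let $h\in N$ have path $e_1,\dots,e_n$. Since $h^{-1}$ has path $\bar e_n,\dots,\bar e_1$,
\[
Q(h)\,Q(h^{-1})=\exp\sum_{i=1}^n\big(L(q(e_i))+L(q(\bar e_i))\big)\ge c(h)^{2\delta}\exp(2tn).
\]
The inequality of arithmetic and geometric means and Lemma \ref{lem:walk} now give
\[
\exp(tn)\,S_n(\delta)\le\sum_{h\in N,\,|h|=n}\frac{Q(h)+Q(h^{-1})}2\le2.
\]
Thus $S_n(\delta-\epsilon)\le2\exp(-tn)\,c_{\min}^{-\epsilon n}$, which is summable for small $\epsilon>0$. Hence $\delta(N,\Phi)<\delta$.
\end{proof}

\begin{rem*}
This proof uses only the right action of $\F_d$ on $G$. It therefore shows, for an arbitrary subgroup $H$, that $\delta(H,\Phi)=\delta(\F_d,\Phi)$ if and only if the coset space $H\backslash\F_d$ has an invariant mean.
\end{rem*}

The two remaining proofs use connecting words. If $N\ne\{\id\}$, there is an $\ell\ge1$ with the following property:
\begin{equation}\label{eq:connect}
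\text{for all }a,b\in I\text{ there is }k\in N\text{ with }|k|=\ell\text{ such that }akb\text{ is reduced.}
\end{equation}
Indeed, fix a non-empty reduced word $r=r_1\cdots r_m$ in $N$. As $I$ has at least four elements, we can choose letters $y\notin\{a^{-1},b\}$ and $z\notin\{y^{-1},r_1^{-1},r_m\}$. Then $k:=yzrz^{-1}y^{-1}$ works, with $\ell:=m+4$.

The next lemma holds without symmetry.

\begin{lem}\label{lem:blocks}
Let $s\ge0$ and suppose that $\sup_nS_n(s)=\infty$. Then there is a finite set $U\subset N$ of words with a common length and a common first letter $a$, such that $ua$ is reduced for all $u\in U$ and $\sum_{u\in U}c(u)^s>1$. Moreover, $\delta(N,\Phi)>s$.
\end{lem}

\begin{proof}
The hypothesis forces $N\ne\{\id\}$. Choose $n\ge1$ with $S_n(s)>(2d)^2c_{\min}^{-\ell s}$. For some $a,b\in I$, the set $W$ of words in $N$ with length $n$, first letter $a$ and last letter $b$ contributes more than $c_{\min}^{-\ell s}$ to $S_n(s)$. By \eqref{eq:connect}, choose $k\in N$ of length $\ell$ such that $bka$ is reduced. Then $U:=Wk$ has the stated properties.

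By continuity, $\sum_{u\in U}c(u)^{s'}>1$ for some $s'>s$. Distinct finite sequences in $U$ concatenate to distinct reduced words in $N$. Hence $P(N,\Phi,s')\ge\sum_{j\ge1}\big(\sum_{u\in U}c(u)^{s'}\big)^j=\infty$, and $\delta(N,\Phi)\ge s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
If $P(N,\Phi,\delta)=\infty$, then $\delta(N,\Phi)=\delta>\delta/2$. So assume that $K:=2P(N,\Phi,\delta)$ is finite. By Lemma \ref{lem:blocks}, it suffices to show that the sums $S_n(\delta/2)$ are unbounded.

Let $R(w)$ be the number of prefixes of $w$ that lie in $N$, and let $\mu$ be the function of Section \ref{sec:walk} for $q(g,a)=p_\delta(a)$. For this choice, $\mu(w)\le c(w)^\delta$ and \eqref{eq:mass} is an equality. Hence $\mu$ is a probability distribution on the words of each length $j$, and
\[
\sum_{|w|=j}\mu(w)R(w)=\sum_{h\in N,\,|h|\le j}\mu(h)\le K/2.
\]
By Markov's inequality, the set $B_j:=\{w:|w|=j,\ R(w)\le K\}$ satisfies
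\begin{equation}\label{eq:B}
\sum_{w\in B_j}c(w)^\delta\ge\sum_{w\in B_j}\mu(w)\ge1/2.
\end{equation}

Fix $n\ge2$. To each triple $(j,v,w)$ with $1\le j<n$, $v\in B_j$ and $w\in B_{n-j}$, assign a word
\[
u:=v\,k_1\,v^{-1}\,k_2\,w\,k_3\,w^{-1}\in N,
\]
where $k_1,k_2,k_3\in N$ have length $\ell$ and are chosen by \eqref{eq:connect} so that no cancellation occurs. Then $|u|=2n+3\ell$, and $c(u)\ge c_{\min}^{3\ell}\,c(v)^2c(w)^2$ by symmetry.

In $G$, the path of $u$ follows the path of $v$, makes a loop, and retraces the path of $v$ back to $o$. After a loop at $o$, it does the same with $w$. Counting its visits to $o$ gives $R(u)\le4K+3\ell$. The prefix of $u$ of length $2j+\ell$ lies in $N$, and $u$ and $j$ together determine $v$ and $w$. So each $u$ comes from at most $4K+3\ell$ triples. With \eqref{eq:B}, this yields
\[
S_{2n+3\ell}(\delta/2)\ge\frac{c_{\min}^{3\ell\delta/2}}{4K+3\ell}\cdot\frac{n-1}4,
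\]
which tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dim}]
Let $s>\delta(N,\Phi)$ and $\gamma\in\F_d$. Consider the set of points $\pi(\omega)$ such that $\omega$ has infinitely many prefixes in $N\gamma$. For every $n\ge2$ it is covered by the sets $X_w$ with $w\in N\gamma$ and $|w|\ge n$. Since $\diam X_w\le Cc(w)$, and $\sum_{w\in N\gamma}c(w)^s<\infty$ by \eqref{eq:coset}, its $s$-dimensional Hausdorff measure is zero. There are countably many $\gamma$, so $\dim_H\Lr(N,\Phi)\le\delta(N,\Phi)$.

Now let $0\le s<\delta(N,\Phi)$. The sums $S_n(s)$ are unbounded, since otherwise $P(N,\Phi,s')$ would converge for all $s'>s$. Take $U$ and $a$ from Lemma \ref{lem:blocks}. For $u\in U$, the similarity $\phi_{ua}$ has ratio $c(u)$ and maps $X_a$ into itself. Similarities are open maps, so it also maps $\Int X_a$ into itself. Two distinct words in $U$ have the same length and the same first letter. The open set condition, applied at the first position where they differ, shows that the corresponding images of $\Int X_a$ are disjoint. Since $\sum_{u\in U}c(u)^s>1$, Theorem \ref{thm:moran} shows that the attractor
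\[
\{\pi(u_1u_2\cdots):u_1,u_2,\ldots\in U\}
\]
of these maps has dimension greater than $s$. Every prefix of $u_1u_2\cdots$ lies in $N\gamma$ for one of the finitely many prefixes $\gamma$ of words in $U$. So the attractor is contained in $\Lur(N,\Phi)$, and we conclude that
\[
\delta(N,\Phi)\le\dim_H\Lur(N,\Phi)\le\dim_H\Lr(N,\Phi)\le\delta(N,\Phi).\qedhere
\]
\end{proof}

\end{document}
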